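# The approximation threshold for selective classification with halfspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A selective classifier predicts only on a chosen region, and is judged by its error rate on that region. Huang and Juba (2025a) asked how close an efficient algorithm can come to the best rate OPT when the features are Gaussian, the labels are arbitrary, and the region is a halfspace with probability in a window $[a,b]$. They obtained $\tilde O(\sqrt{\mathrm{OPT}})$ for $a=b=1/2$. We identify the approximation threshold for every window: it is $\rho=\max(2,1/b)$. Any ratio above $\rho$ is attained, up to an additive $\varepsilon$, in time polynomial in the dimension $d$ and quasi-polynomial in $1/\varepsilon$. Any ratio below $\rho$ has statistical query complexity $d^{\Omega(\log(1/\varepsilon))}$, and this exponent has the right order for all ratios in $(1,\rho)$. For $a\ge1/2$, we also obtain the rate $O(\mathrm{OPT}\log(e/\mathrm{OPT}))+\varepsilon$ in fully polynomial time, through a dimension-free centerpoint theorem.

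**Keywords.** Selective classification, agnostic learning, halfspaces, Tukey depth, statistical queries.

## 1 Introduction

### 1.1 Background

A classifier that errs too often overall may still be accurate on a large part of the population. One can then use it there and abstain elsewhere. The resulting trade-off between risk and coverage has been studied since Chow (1970); see El-Yaniv and Wiener (2010). When the decision to abstain has to be explained, the selected region should be simple, and a halfspace is the basic choice.

Finding a good halfspace is a non-convex problem. Huang and Juba (2025a, Problem 1.2) posed it for Gaussian features and arbitrary labels, and asked how close to the optimum a polynomial-time algorithm can get. Guarantees for ordinary classification do not answer this. They count errors on both sides of the boundary, whereas the rejected side may contain far more errors than the selected one.

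### 1.2 Aim and approach

We seek the best attainable ratio to the optimum. The errors of the classifier form a measure $\mu$ dominated by the law of the features, and we look for a halfspace of small $\mu$-mass. Domination is used in two ways.

First, a part of $\mu$ with mass $\delta$ can be thin in only $O(\log(1/\delta))$ orthogonal directions. It therefore has a deep point, which every good halfspace must exclude. This leads to a perceptron algorithm.

Second, low-degree moments either reveal the direction from a candidate to the optimum, or show that this direction acts like independent Gaussian noise. In the latter case the optimum behaves like the candidate with a random threshold. The factor $\rho$ is the cost of replacing that threshold by a deterministic one.

### 1.3 Presentation of the results

- For $a\ge1/2$, a fully polynomial procedure has risk $O(\mathrm{OPT}\log(e/\mathrm{OPT}))+\varepsilon$. The method also applies to log-concave features (Theorem 1 and Corollary 1).
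- For every window and $\gamma>0$, the risk $(\rho+\gamma)\mathrm{OPT}+\varepsilon$ is attained in time $d^{O(1)}\exp(\mathrm{polylog}(1/\varepsilon))$. The ratio $1+\gamma$ is attained with an exponent $O(\log(1/\varepsilon))$ on $d$ (Theorem 2).
- The ratio $\rho-\gamma$ requires statistical query complexity $d^{\Omega(\log(1/\varepsilon))}$ (Theorem 3).

In particular, the threshold is $2$ when only a minimum coverage is prescribed. It is also $2$ for halfspaces through the origin.

### 1.4 Relation to previous work

**Halfspace selectors.** Huang and Juba (2025a) obtain the risk $\tilde O(\sqrt{\mathrm{OPT}})$ for homogeneous halfspaces. Huang and Juba (2025b) obtain $O(\mathrm{OPT}^{1/4})$ for homogeneous halfspaces containing a given point, under a class of well-behaved distributions. They list no upper bound for general halfspaces. The hardness bound of Huang and Juba (2025a) is cryptographic and concerns a small additive error; see also Huang and Juba (2026) for homogeneous halfspaces.

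**Reliable and agnostic learning.** Reliable learning compares with a region that contains no errors, which corresponds to $\mathrm{OPT}=0$. For Gaussian features, see Diakonikolas, Ren and Zarifis (2024) and Diakonikolas et al. (2026). Ordinary agnostic learning of homogeneous Gaussian halfspaces has a proper polynomial-time approximation scheme (Diakonikolas et al., 2021a). Theorem 3 rules out such a scheme for selection in the statistical query model.

**Techniques.** Trimming with a determinant potential goes back to Blum et al. (1998) and Dunagan and Vempala (2004). For centerpoints in optimization, see Basu and Oertel (2017). We apply the potential only to small eigenvalues, which removes the dimension from the bound.

The search along singular vectors of Hermite tensors is adapted from Diakonikolas et al. (2022) and Diakonikolas, Ren and Zarifis (2024). What is new there is the analysis of the point where the search stalls.

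The lower bound builds a moment-matching function by duality, as in Diakonikolas et al. (2021b) and Diakonikolas, Ren and Zarifis (2024). It then uses the correlation argument of Feldman et al. (2017) and Diakonikolas, Kane and Stewart (2017). The instance that produces the gap $\rho$ is new.

### 1.5 Organization of the paper

Section 2 gives the setting and Section 3 the procedures. Section 4 states the guarantees, and Section 5 discusses what remains open. All proofs are in the appendices.

## 2 Setting

### 2.1 Model

Let $(X,Y)\in\mathbb R^d\times\{0,1\}$ with $d\ge2$, where $Y=1$ means that a given classifier errs at $X$. A finite family of classifiers is handled by treating each in turn. The conditional law of $Y$ is arbitrary. The law $P$ of $X$ is $\mathcal N(0,I_d)$ unless stated otherwise. The *error measure* is
$$\mu(S)=\mathbb P(X\in S,\ Y=1),\qquad\text{so that }\mu\le P .$$

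### 2.2 Procedure and criteria

Fix $0<a\le b\le1$ with $a<1$. Let $\mathcal H$ be the set of closed halfspaces $H$ whose *coverage* $P(H)$ lies in $[a,b]$.

**Definition 1 (Selective risk).** We set $R(H)=\mu(H)/P(H)$ and $\mathrm{OPT}=\inf_{H\in\mathcal H}R(H)$.

A *statistical query* with tolerance $\tau$ specifies a function $\chi$ with values in $[-1,1]$ and receives any number within $\tau$ of $\mathbb E\chi(X,Y)$ (Kearns, 1998).

**Definition 2 (Complexity).** A procedure has complexity $T$ if it makes at most $T$ queries, each with tolerance at least $1/T$ and computable in $T$ operations, and performs at most $T$ other operations.

We work in real arithmetic, with exact eigendecompositions and Gaussian quantiles. By Hoeffding's inequality, such a procedure can be run on $O(T^3\log(T/\delta))$ independent observations with failure probability $\delta$, in time polynomial in that number.

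### 2.3 Notation

We write $H_{w,t}=\{x:\langle w,x\rangle\ge t\}$ and $\rho=\max(2,1/b)$. The standard normal law on $\mathbb R$ is $\mathcal N$, with density $\varphi$, distribution function $\Phi$ and tail $\bar\Phi=1-\Phi$. Norms $\|\cdot\|_q$ of functions refer to Gaussian measure.

The orthonormal Hermite polynomials are $h_j$. The symmetric Hermite tensors $\mathbf h_j(x)$ satisfy $\langle\mathbf h_j(x),v^{\otimes j}\rangle=h_j(\langle v,x\rangle)$ for unit $v$, and $\|\langle\mathbf h_j,T\rangle\|_2=\|T\|_F$ for symmetric $T$.

The *depth* of a point for a measure $\nu$ is the infimum of $\nu(H)$ over closed halfspaces containing that point.

## 3 Methods

### 3.1 A perceptron on deep points

**Finding a deep point.** Let $\nu\le e^LP$ be a probability measure, with $L\ge1$. For a set $S$, let $\bar x_S$ be the mean of $\nu$ conditioned on $S$, and put
$$\Sigma_S=\int_S(x-\bar x_S)(x-\bar x_S)^\top d\nu,\qquad Q_S(x)=(x-\bar x_S)^\top(\Sigma_S^{-1}-\lambda_0^{-1}I)_+(x-\bar x_S).$$
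Here $(\cdot)_+$ is the positive part of a symmetric matrix. Thus $Q_S$ measures how far $x$ lies along the thin directions only. The parameters $\lambda_0,R_0,\eta_0$ are given in Appendix B.

> **Algorithm 1 (Trimmed mean).** Input: queries to $\nu$, and $L$.
> 1. Let $S$ be the centered ball of radius $R_0$.
> 2. Estimate $\bar x_S$ and $\Sigma_S$, obtaining $\hat Q$ with $|\hat Q-Q_S|\le1$ on that ball.
> 3. Let $E=\{x\in S:\hat Q(x)>32L+1\}$ and estimate $\nu(E)$ within $\eta_0$. If the estimate exceeds $2\eta_0$, replace $S$ by $S\setminus E$ and return to 2.
>
> Output: an estimate $\hat x$ of $\bar x_S$.

**Excluding deep points.** Let $\mathcal K\ne\{0\}$ be a closed convex cone of parameters $\omega=(w,t)\in\mathbb R^{d+1}$. We assume that the projection $\Pi_{\mathcal K}$ is computable in polynomial time.

> **Algorithm 2 (Deep-point perceptron).** Input: $\mathcal K$ and $\delta\in(0,1]$. Start from $\omega=0$.
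> 1. Estimate $\mu(H_\omega)$ within $\delta$. Stop if the estimate is at most $2\delta$.
> 2. Run Algorithm 1 with $\nu=\mu(\cdot\cap H_\omega)/\mu(H_\omega)$ and $L=\log(e/\delta)$.
> 3. Replace $\omega$ by $\Pi_{\mathcal K}(\omega-(\hat x,-1))$ and return to 1.
>
> Output: $\omega$, or any nonzero element of $\mathcal K$ if $\omega=0$.

### 3.2 A search guided by moments

This procedure has integer parameters $N\ge3$ and $n\ge1$, and a threshold $\xi\in(0,1]$. Set
$$B=\min\{N,\ e(2\log N)^n\},\qquad m=\lceil32B^2/\xi^2\rceil,\qquad D=\lceil4m\log N\rceil .$$
Partition $\mathbb R$ into $N$ intervals $I$ with $\mathcal N(I)=1/N$. For a unit vector $w$, let $\mu_{w,I}$ be the restriction of $\mu$ to $\{\langle w,x\rangle\in I\}$.

Flatten each tensor $\int\mathbf h_j\,d\mu_{w,I}$, $1\le j\le2n$, into a matrix with $d$ rows. Place these matrices side by side and project their columns onto $w^\perp$. Call the result $M_{w,I}$.

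> **Algorithm 3 (Moment search).** Input: $N,n,\xi$. Grow trees of depth $D+1$ from the roots $\pm e_1$. The children of a node $w$ are obtained as follows.
> 1. For each $I$, compute $\hat M_{w,I}$, with columns in $w^\perp$, such that $\|\hat M_{w,I}-M_{w,I}\|_F\le\xi/(2N^2)$.
> 2. Let $U(w)\subset w^\perp$ contain the $\min(m,d-1)$ leading left singular vectors of every $\hat M_{w,I}$. Add a unit vector $u_0\perp w$ minimizing $\sum_I|\hat M_{w,I}^\top u|^2$.
> 3. For each $u\in U(w)$, take as children a symmetric $1/(4mN)$-net of the unit circle of $\mathrm{span}(w,u)$.
>
> Output: a halfspace of smallest risk, estimated within $1/N$, among the $H_{w,t}\in\mathcal H$ with $w$ a node and $\bar\Phi(t)\in\{a,a+1/N,a+2/N,\dots\}$.

## 4 Theoretical guarantees

### 4.1 Additional assumptions

Algorithms 1 and 2 need less than Gaussianity. In particular, they need no lower bound on the density.

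**Assumption 1.** There are constants $A\ge1$ and $p\in[1,2]$ such that:

(i) the projection of $X$ on any subspace of dimension $k\ge1$ has density at most $A^k$;

(ii) $\mathbb P(|\langle u,X\rangle|>s)\le2\exp(-(s/A)^p)$ for every unit $u$ and $s>0$.

**Example 1.** The standard Gaussian law satisfies Assumption 1 with $p=2$. Every isotropic log-concave law satisfies it with $p=1$ and an absolute $A$. Indeed, its marginals are isotropic and log-concave, so (i) follows from the slicing theorem of Klartag and Lehec (2024), and (ii) is the usual exponential tail bound.

### 4.2 Results

**Proposition 1 (Dimension-free centerpoints).** *Under Assumption 1, let $\nu\le e^LP$ be a probability measure, with $L\ge1$. Algorithm 1 has complexity polynomial in $d$ and $e^L$. It returns a point of depth at least $cL^{-2/p}$, where $c>0$ depends only on $A$ and $p$.*

For comparison, the centerpoint theorem for arbitrary measures gives depth $1/(d+1)$ (Rado, 1946).

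**Theorem 1 (Fully polynomial time).** *Under Assumption 1, let $\mu^*=\inf_{\omega\in\mathcal K\setminus\{0\}}\mu(H_\omega)$ and $\varepsilon\in(0,1/2)$. A procedure of complexity polynomial in $d$ and $1/\varepsilon$ returns $\hat\omega\in\mathcal K\setminus\{0\}$ with*
$$\mu(H_{\hat\omega})\le C\mu^*\log^{2/p}(e/\mu^*)+\varepsilon ,$$
*where $C$ depends only on $A$ and $p$.*

**Corollary 1.** *The following risks are attained with complexity polynomial in $d$ and $1/\varepsilon$, for an absolute constant $C$.*

*(i) For Gaussian features and any window with $a\ge1/2$: $\ C\,\mathrm{OPT}\log(e/\mathrm{OPT})+\varepsilon$.*

*(ii) For isotropic log-concave features, with $\mathcal H$ replaced by the homogeneous halfspaces containing a given point $x_0$: $\ C\,\mathrm{OPT}\log^2(e/\mathrm{OPT})+\varepsilon$.*

The next two theorems concern Gaussian features. Their constants depend only on $a$, $b$ and $\gamma\in(0,1)$.

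**Theorem 2 (Attainable ratios).** *Let $\varepsilon\in(0,1/2)$. With suitable parameters, Algorithm 3 returns $\hat H\in\mathcal H$ with either of the following guarantees:*

*(i) $R(\hat H)\le(\rho+\gamma)\mathrm{OPT}+\varepsilon$, with complexity $Cd^{C}\exp\{\log^C(2/\varepsilon)\}$;*

*(ii) $R(\hat H)\le(1+\gamma)\mathrm{OPT}+\varepsilon$, with complexity $d^{C\log(1/\varepsilon)}\exp(\varepsilon^{-C})$.*

**Theorem 3 (Optimality of the ratio $\rho$).** *There are $c,\varepsilon_0,d_0>0$ such that the following holds for $d\ge d_0$ and $\exp(-d^{1/3})\le\varepsilon\le\varepsilon_0$. Suppose that a randomized statistical query procedure returns, on every instance and with probability at least $2/3$, some $\hat H\in\mathcal H$ with*
$$R(\hat H)\le(\rho-\gamma)\mathrm{OPT}+\varepsilon .$$
*Then it uses a tolerance smaller than $d^{-c\log(1/\varepsilon)}$, or it makes at least $\exp(c\sqrt d)$ queries.*

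Thus, as $\varepsilon\to0$, the best exponent of $d$ stays bounded for ratios above $\rho$. It has order exactly $\log(1/\varepsilon)$ for ratios in $(1,\rho)$.

In particular, let $\varepsilon\to0$ as $d\to\infty$, with $\log(1/\varepsilon)=(\log d)^{o(1)}$. In this regime, polynomial complexity is achievable for every ratio above $\rho$ and for no ratio below it.

## 5 Conclusion and discussion

The approximation threshold for Gaussian halfspace selectors is $\max(2,1/b)$, whatever the minimum coverage $a$. In fully polynomial time, for $a\ge1/2$, the approximation factor is now logarithmic in $1/\mathrm{OPT}$ rather than polynomial.

Two limitations remain. First, Theorem 2(i) is quasi-polynomial in $1/\varepsilon$. We have not proved that a constant ratio is attainable in time polynomial in both $d$ and $1/\varepsilon$ for all $\varepsilon$. Second, Theorem 3 is unconditional but covers only statistical query procedures. It would be of interest to derive the same threshold from a standard hardness assumption.

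## References

- Basu, A. and Oertel, T. (2017). Centerpoints: a link between optimization and convex geometry. *SIAM J. Optim.*
- Blum, A., Frieze, A., Kannan, R. and Vempala, S. (1998). A polynomial-time algorithm for learning noisy linear threshold functions. *Algorithmica.*
- Chow, C. (1970). On optimum recognition error and reject tradeoff. *IEEE Trans. Inform. Theory.*
- Diakonikolas, I., Iakovidis, G., Kane, D. and Ma, M. (2026). Gaussian partitioning for reliable learning of multi-index models. arXiv:2611.05264.
- Diakonikolas, I., Kane, D., Kontonis, V., Tzamos, C. and Zarifis, N. (2021a). Agnostic proper learning of halfspaces under Gaussian marginals. *COLT.*
- Diakonikolas, I., Kane, D., Kontonis, V., Tzamos, C. and Zarifis, N. (2022). Learning general halfspaces with general Massart noise under the Gaussian distribution. *STOC.*
- Diakonikolas, I., Kane, D., Pittas, T. and Zarifis, N. (2021b). The optimality of polynomial regression for agnostic learning under Gaussian marginals in the SQ model. *COLT.*
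- Diakonikolas, I., Kane, D. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS.*
- Diakonikolas, I., Ren, L. and Zarifis, N. (2024). Reliable learning of halfspaces under Gaussian marginals. arXiv:2411.11238.
- Dunagan, J. and Vempala, S. (2004). Optimal outlier removal in high-dimensional spaces. *J. Comput. System Sci.*
- El-Yaniv, R. and Wiener, Y. (2010). On the foundations of noise-free selective classification. *J. Mach. Learn. Res.*
- Feldman, V., Grigorescu, E., Reyzin, L., Vempala, S. and Xiao, Y. (2017). Statistical algorithms and a lower bound for detecting planted cliques. *J. ACM.*
- Freud, G. (1971). *Orthogonal Polynomials.* Pergamon.
- Grünbaum, B. (1960). Partitions of mass-distributions and of convex bodies by hyperplanes. *Pacific J. Math.*
- Huang, J. and Juba, B. (2025a). Distribution-specific agnostic conditional classification with halfspaces. arXiv:2502.00172.
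- Huang, J. and Juba, B. (2025b). Personalized prediction by learning halfspace reference classes under well-behaved distribution. arXiv:2509.15592.
- Huang, J. and Juba, B. (2026). Near-optimal cryptographic hardness of learning with homogeneous halfspaces under Gaussian marginals. arXiv:2604.26446.
- Kearns, M. (1998). Efficient noise-tolerant learning from statistical queries. *J. ACM.*
- Klartag, B. and Lehec, J. (2024). Affirmative resolution of Bourgain's slicing problem using Guan's bound. arXiv:2412.15044.
- Novikoff, A. (1962). On convergence proofs on perceptrons. *Symposium on the Mathematical Theory of Automata.*
- O'Donnell, R. (2014). *Analysis of Boolean Functions.* Cambridge University Press.
- Rado, R. (1946). A theorem on general measure. *J. London Math. Soc.*

## A Proofs of the theorems

The classical facts (F1)–(F3) used below are stated in Appendix C.

### A.1 Proof of Theorem 1 and Corollary 1

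Constants depend only on $A$ and $p$. Fix $\delta$, put $L=\log(e/\delta)$, and let $\eta=cL^{-2/p}\le1$ be the depth in Proposition 1. Whenever Step 2 of Algorithm 2 is reached, $\mu(H_\omega)\ge\delta$. Hence $\nu\le e^LP$, and queries to $\nu$ are simulated with a loss $O(1/\delta)$ in tolerance.

**Step 1: a margin.** For a unit $\omega^*=(w^*,t^*)$, let $f^*(x)=\langle w^*,x\rangle-t^*$. For $s\le1/4$,
$$P(|f^*|\le s)\le C\sqrt s .$$
If $|w^*|\ge\sqrt s$, this follows from Assumption 1(i). Otherwise $|t^*|\ge3/4$, so the event forces $|\langle w^*,X\rangle|\ge1/2$, and (ii) applies. Choose $s=c'(\eta\delta)^2$ so that the bound is at most $\eta\delta/4$.

**Step 2: termination.** Suppose $\mu^*<\eta\delta/2$, and take a unit $\omega^*\in\mathcal K$ with $\mu(H_{\omega^*})\le\eta\delta/2$. Each point $\hat x$ has depth at least $\eta$. This has three consequences for $y=(\hat x,-1)$:

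- $\langle\omega,y\rangle\ge0$, because $\nu$ is supported on $H_\omega$;
- $\langle\omega^*,y\rangle<-s$, because $\nu(f^*\ge-s)\le3\eta/4$;
- $|y|\le CL^{1/p}$, because $\eta\le2\exp\{L-(|\hat x|/A)^p\}$.

Projection onto $\mathcal K$ does not increase the norm, and does not decrease the inner product with $\omega^*$. As in Novikoff (1962), after $j$ updates,
$$js\le\langle\omega,\omega^*\rangle\le|\omega|\le CL^{1/p}\sqrt j .$$
So the algorithm stops within $C^2L^{2/p}/s^2$ updates.

**Step 3: choice of $\delta$.** Run Algorithm 2, with this cap on the number of updates, for every dyadic $\delta\in[\varepsilon/6,1]$. Keep the output for the smallest $\delta$ at which it stops. That output has mass at most $3\delta$.

The algorithm stops for $\delta=1$. By Step 2, it also stops whenever $\delta\ge C\mu^*\log^{2/p}(e/\mu^*)$, for $C$ large enough. This proves Theorem 1.

**Step 4: the corollary.** For (i), put $t_a=\bar\Phi^{-1}(a)\le0$ and use the convex second-order cone $\mathcal K=\{(w,t):t\le t_a|w|\}$. Then $\mu^*\le\mathrm{OPT}$. The output contains a halfspace of coverage exactly $a$, whose risk is at most $2\mu(H_{\hat\omega})$.

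For (ii), use $\mathcal K=\{(w,0):\langle w,x_0\rangle\ge0\}$. Every homogeneous halfspace has coverage at least $1/e$, by the log-concave form of the inequality of Grünbaum (1960). In both cases, rescaling $\varepsilon$ finishes the proof. ∎

### A.2 Proof of Theorem 2

We use two lemmas, proved in Appendix B.

**Lemma 1 (Moments determine tails).** *Let $\lambda$ be a finite measure on $\mathbb R$ with mass $\alpha$ and finite moments, and let $\Delta^2=\sum_{j=1}^{2n}(\int h_j\,d\lambda)^2$. For every $s\in[-\infty,\infty]$,*
$$|\lambda([s,\infty))-\alpha\bar\Phi(s)|\le\alpha\,e_n(s)+2e^{2n}\Delta,\qquad e_n(s)=17n^{-1/2}e^{-s^2/2}+18e^{-n/2}.$$

**Lemma 2 (A planar inequality).** *Let $Z,S$ be independent standard normal variables, $\theta\in(0,\pi/2]$, $t\in\mathbb R$ and $t'\in[-\infty,t]$. Then*
$$\mathbb P\big(Z\cos\theta+S\sin\theta\ge t,\ S\ge t\tan(\theta/2),\ Z\ge t'\big)\ge\bar\Phi(t)\min\{1/2,\bar\Phi(t')\}.$$

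Fix any $H^*=H_{w^*,t^*}\in\mathcal H$ with $|w^*|=1$, and let $c^*$ be its coverage. For a node $w$, let $r(w)$ be the infimum of the risk over members of $\mathcal H$ with normal $w$.

Rounding the coverage down to the grid increases the risk by at most $1/(aN)$. Hence $R(\hat H)\le\min_wr(w)+3/(aN)$. We take $N=\lceil C\rho/(a\varepsilon)\rceil$ with a large absolute constant $C$.

**Step 1: size of the moment matrices.** Write $\mu_I$ for the mass of $\mu_{w,I}$, and put $\alpha_I=\mu_I+N^{-2}$. The density of $\mu_{w,I}$ with respect to $P$ lies in $[0,1]$. Let $g$ be a polynomial of degree at most $2n$ with $\|g\|_2=1$. For $q\ge2$, Hölder's inequality and (F1) give
$$\int g\,d\mu_{w,I}\le\alpha_I^{1-1/q}(q-1)^n .$$
Taking $q=2$ and $q=2\log N$, and then the supremum over $g$, gives $\|M_{w,I}\|_F\le B\alpha_I$. Consequently $\|\hat M_{w,I}\|_F\le2B\alpha_I$.

**Step 2: the search advances or stalls.** Consider a node with $\langle w,w^*\rangle\ge0$. Write $w^*=w\cos\theta+v\sin\theta$, with $\theta\in[0,\pi/2]$ and $v\perp w$ a unit vector. Call $w$ *close* if $\sin\theta\le1/N$. Call it *quiet* if it is not close and
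$$|M_{w,I}^\top v|\le\xi\alpha_I\quad\text{for all }I. \tag{1}$$

Suppose that $w$ is neither. Then $|\hat M_{w,I}^\top v|\ge\xi\alpha_I/2$ for some $I$. Let $\sigma_i$ and $u_i$ be the singular values and left singular vectors of this matrix. For $i>m$ we have $\sigma_i^2\le4B^2\alpha_I^2/m\le\xi^2\alpha_I^2/8$. Therefore
$$\sum_{i\le m}\sigma_i^2\langle u_i,v\rangle^2\ge\xi^2\alpha_I^2/8 .$$
Since $\sum_i\sigma_i^2\le4B^2\alpha_I^2$, some $u\in U(w)$ satisfies $\langle u,v\rangle^2\ge1/m$.

The distance from $w^*$ to $\mathrm{span}(w,u)$ is then at most $(1-\frac1{2m})\sin\theta$. So some child makes an angle $\theta'\le\pi/2$ with $w^*$, where
$$\sin\theta'\le\Big(1-\frac1{2m}\Big)\sin\theta+\frac1{4mN}\le\Big(1-\frac1{4m}\Big)\sin\theta .$$
It follows that some node of depth at most $D$ is close or quiet.

Two halfspaces with the same threshold and unit normals at angle $\theta$ have a symmetric difference of probability at most $\theta/\pi$. This is seen on each centered circle in the plane of the normals. A close node therefore has $r(w)\le R(H^*)+1/(aN)$, which suffices for both parts.

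From now on $w$ is quiet. Put
$$z=\langle w,x\rangle,\qquad\beta(z)=\frac{t^*-z\cos\theta}{\sin\theta},\qquad F=\bar\Phi\circ\beta,$$
so that $H^*=\{\langle v,x\rangle\ge\beta(z)\}$. Let $F_I^-$ and $F_I^+$ be the infimum and supremum of $F$ on $I$. Since $F$ is nondecreasing and $\mu_I\le1/N$,
$$\sum_I\mu_I(F_I^+-F_I^-)\le1/N. \tag{2}$$
For any unit $u\perp w$, Lemma 1 applies to the image of $\mu_{w,I}$ under $x\mapsto\langle u,x\rangle$, with $\Delta\le|M_{w,I}^\top u|$.

**Step 3: the ratio $\rho+\gamma$.** Choose
$$\tau=\frac{a\gamma}{\rho(\rho+\gamma)},\qquad n=\lceil(70/\tau)^2\rceil,\qquad\xi=\tau e^{-2n}/4 .$$
Then $e_n\le\tau/2$. By (1) and Lemma 1 at $s=\sup_I\beta$,
$$\mu_{w,I}(H^*)\ge\mu_I(F_I^--\tau)_+-N^{-2}.$$
Summing over $I$ and using (2),
$$\mu(H^*)+\frac2N\ge\int(F(z)-\tau)_+\,d\mu=\int_\tau^1\mu(G_y)\,dy,\qquad G_y=\{x:F(z)>y\}.$$

Each $G_y$ is empty, the whole space, or an open halfspace with normal $w$. If $P(G_y)\ge c^*$, we may shrink it to coverage $b$ when necessary, which gives $\mu(G_y)\ge r(w)\min\{P(G_y),b\}$.

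For $y=\bar\Phi(s)$ we have $G_y=\{z\cos\theta+s\sin\theta>t^*\}$. This set contains $\{z\ge t^*\}$ when $s>t^*\tan(\theta/2)$. Lemma 2 with $t'=\bar\Phi^{-1}(b)$ therefore yields
$$\int_0^1\min\{P(G_y),b\}\,\mathbf 1\{P(G_y)\ge c^*\}\,dy\ge c^*/\rho .$$
The range $y<\tau$ contributes at most $\tau$, and $c^*/\rho-\tau\ge c^*/(\rho+\gamma)$. Hence
$$r(w)\le(\rho+\gamma)\Big(R(H^*)+\frac2{aN}\Big),$$
which gives the risk bound in (i).

**Step 4: the ratio $1+\gamma$.** Choose $n=\lceil C\gamma^{-2}\log N\rceil$ and $\xi=e^{-2n}/(8N^2)$. For $C$ large,
$$e_n(s)\le\tfrac\gamma3\bar\Phi(s)+\tfrac1N\quad\text{for all }s.$$
For $s\le\sqrt{2\log(34N)}$ this follows from $\varphi(s)\le(1+s_+)\bar\Phi(s)$. For larger $s$ we have $e_n(s)\le1/N$.

By (1) and $\sum_I\alpha_I\le2$, we have $\sum_I|\hat M_{w,I}^\top v|^2\le9\xi^2$. The minimizer $u_0$ satisfies the same bound. So $|M_{w,I}^\top u|\le4\xi$ for $u\in\{v,u_0\}$ and every $I$, and the term $2e^{2n}\Delta$ in Lemma 1 is at most $N^{-2}$.

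Let $H'=\{\langle u_0,x\rangle\ge\beta(z)\}$, a halfspace of coverage $c^*$. Lemma 1 and (2) give
$$\mu(H')\le\Big(1+\frac\gamma3\Big)\int F\,d\mu+\frac4N,\qquad\mu(H^*)\ge\Big(1-\frac\gamma3\Big)\int F\,d\mu-\frac3N .$$
Thus $\mu(H')\le(1+\gamma)\mu(H^*)+10/N$. The normal $w\cos\theta+u_0\sin\theta$ of $H'$ lies within $1/(4mN)$ of a child $w'$ of $w$. Hence $r(w')\le(1+\gamma)R(H^*)+11/(aN)$, which gives the risk bound in (ii).

**Step 5: complexity.** The trees have $\exp\{O(m\log N\log(mN))\}$ nodes. Each entry of $\mathbf h_j$ has Gaussian $L^2$ norm at most $1$, so clipping it at level $K$ changes its integral by at most $1/K$. Each node therefore has complexity $d^{O(n)}(N/\xi)^{O(1)}$.

In (i), $n$ and $\xi$ are constants and $m=O(\log^{2n}N)$. In (ii), $m=N^{O(\gamma^{-2})}$. This gives the stated complexities. ∎

### A.3 Proof of Theorem 3

Write $x=(z,x')\in\mathbb R\times\mathbb R^{d-1}$ and $t=\bar\Phi^{-1}(a)$. We place a small error mass above $z=t$ and a large one below it. In the reference model, a halfspace that avoids the large mass must contain nearly all of the small one. In the other models, a hidden direction allows a better tilt.

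**Step 1: a hidden empty tail.** Let $k\ge1$ and $r=2\sqrt{k+1}$. For a polynomial $g$ of degree at most $k$, Cauchy–Schwarz and (F1) give
$$\int_r^\infty|g|\,d\mathcal N\le e^k\bar\Phi(r)^{1/2}\|g\|_1\le\tfrac12\|g\|_1 .$$
Hence $|\int_r^\infty g\,d\mathcal N|\le\int_{-\infty}^r|g|\,d\mathcal N$. By the Hahn–Banach theorem, there is $u:(-\infty,r)\to[-1,1]$ with $\int_{-\infty}^rug\,d\mathcal N=\int_r^\infty g\,d\mathcal N$ for all such $g$.

Put $f=(1+u)/2$ on $(-\infty,r)$ and $f=0$ on $[r,\infty)$. Then $0\le f\le1$, and $f-1/2$ is orthogonal to all polynomials of degree at most $k$.

**Step 2: the models.** Let $\eta\in(0,a/2)$ be a small constant, fixed in Step 5. Choose $\theta\in(0,\pi/2)$ as follows.

- *Case I, $b\ge1/2$.* Take $\tan\theta=\eta/(r+|t|)$.
- *Case II, $b<1/2$.* Here $t>0$. Take $\theta$ independent of $k$, with $t\tan(\theta/2)\ge t-\eta$.

Set
$$\ell=(r+|t|)\tan\theta,\quad\zeta=\eta\tan\theta,\quad J=[t+\zeta,t+2\zeta],\quad K=|t|+\frac{2\ell}\zeta\Big(|t|+\frac1\eta\Big).$$
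Since $K\ge1/\eta$, we have $\bar\Phi(K)\le\eta$. Let $\delta>0$ satisfy
$$\delta\le\mathcal N(J),\qquad2\delta/a\le\bar\Phi(K)\,\mathcal N([t-2\ell,t-\ell]). \tag{3}$$
For fixed $\eta$, both cases have $K\le C\sqrt k$, $c\le\ell\le C\sqrt k$ and $c/\sqrt k\le\zeta\le C$. So (3) holds whenever $\delta\le e^{-C_1k}$, for a constant $C_1\ge1$.

Define $\mathbb P(Y=1\mid X=x)$ in the reference model, and in a model indexed by a unit $v\in\mathbb R^{d-1}$, by
$$g_0(x)=\tfrac12\mathbf 1\{z\le t-\ell\}+\frac{\delta\,\mathbf 1_J(z)}{\mathcal N(J)},\qquad g_v(x)=f(\langle v,x'\rangle)\mathbf 1\{z\le t-\ell\}+\frac{\delta\,\mathbf 1_J(z)}{\mathcal N(J)}.$$
Subscripts $0$ and $v$ refer to these models.

**Step 3: the optimum in model $v$.** The halfspace $\{z\cos\theta+\langle v,x'\rangle\sin\theta\ge t\}$ has coverage $a$. Its points with $z\le t-\ell$ have $\langle v,x'\rangle\ge r$, so they carry no error. Its points with $z\in J$ have $\langle v,x'\rangle\ge t\tan(\theta/2)-2\eta$. Therefore
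$$\mathrm{OPT}_v\le\frac{\delta\,\Phi(3\eta)}a\ \text{ in Case I},\qquad\mathrm{OPT}_v\le\frac{\delta\,\bar\Phi(t-3\eta)}a\ \text{ in Case II}. \tag{4}$$

**Step 4: all risks in the reference model.** We claim that every $H\in\mathcal H$ satisfies
$$R_0(H)\ge\frac{(1-\eta)\delta}{a+2\eta}\ \text{ in Case I},\qquad R_0(H)\ge\frac{(1-\eta)\delta}b\ \text{ in Case II}. \tag{5}$$
This is clear if $\mu_0(H)>\delta/a$, so assume otherwise.

Write $H=H_{w,t'}$ with $|w|=1$ and $t'\le t$, and let $\pi(z)=\mathbb P(X\in H\mid X_1=z)$. Then
$$\int_{-\infty}^{t-\ell}\pi\,d\mathcal N\le2\delta/a\le\eta .$$
By (3), some $z_0\in[t-2\ell,t-\ell]$ has $\pi(z_0)\le\bar\Phi(K)$. If $w_1\le0$, then $\pi$ is nonincreasing and $P(H)\le2\eta<a$, a contradiction.

So $w_1>0$. Put $\sigma=\sqrt{1-w_1^2}/w_1$ and $z_1=t'\sqrt{1+\sigma^2}$, so that $z_1\le t+|t|\sigma$. If $\sigma=0$, then $\pi=1$ on $J$.

If $\sigma>0$, then $\pi(z)=\bar\Phi((z_1-z)/\sigma)$, and the bound at $z_0$ gives
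$$K\sigma\le z_1-z_0\le|t|\sigma+2\ell .$$
By the definition of $K$, this means $\sigma(|t|+1/\eta)\le\zeta$. For $z\in J$ we get $z-z_1\ge\sigma/\eta$, and so $\pi(z)\ge1-\eta$.

In both situations $\mu_0(H)\ge(1-\eta)\delta$. Finally, $P(H)\le b$ always, and $P(H)\le\bar\Phi(t-\eta)+\eta\le a+2\eta$ in Case I, where $\ell=\eta$. This proves (5).

**Step 5: the gap.** After division by $\delta$, the bounds (4) and (5) do not depend on $k$. As $\eta\to0$, they tend to $1/(2a)$ and $1/a$ in Case I, and to $1$ and $1/b$ in Case II. In each case their ratio tends to $\rho$. We can thus fix $\eta$ and $c_0\in(0,1]$ such that
$$R_0(H)\ge(\rho-\gamma)\mathrm{OPT}_v+c_0\delta\quad\text{for all }H\in\mathcal H\text{ and all }v. \tag{6}$$
Take $\delta=2\varepsilon/c_0$ and $k=\lfloor\log(1/\delta)/C_1\rfloor$. For $\varepsilon_0$ small, $k$ has order $\log(1/\varepsilon)$, and $1\le k\le d^{1/3}$.

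**Step 6: indistinguishability.** Random sign vectors and Hoeffding's inequality give, for large $d$, a set $V$ of $\lfloor e^{\sqrt d/5}\rfloor$ unit vectors with $|\langle v,v'\rangle|\le d^{-1/4}$ for distinct members.

Put $\kappa=d^{-k/4}$ and $\Delta_v=g_v-g_0$, so that $\|\Delta_v\|_2\le1/2$. The Hermite expansion of $f-1/2$ starts above degree $k$. Hence $|\langle\Delta_v,\Delta_{v'}\rangle|\le\kappa/4$ for $v\ne v'$.

Let $\tau_0=\sqrt{2\kappa}$. For $d\ge d_0$ and $c$ small, we have $\tau_0<a\varepsilon$ and $\tau_0\le d^{-c\log(1/\varepsilon)}$.

For a query $\chi$, put $\psi=\chi(\cdot,1)-\chi(\cdot,0)$. Then $\|\psi\|_2\le2$ and $\mathbb E_v\chi-\mathbb E_0\chi=\langle\psi,\Delta_v\rangle$. Say that $\chi$ *detects* $v$ if this difference exceeds $\tau_0$ in absolute value. If $\chi$ detects $j$ members of $V$, then Cauchy–Schwarz, applied to the signed sum of their $\Delta_v$, gives
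$$j^2\tau_0^2\le j+j^2\kappa,\qquad\text{so}\quad j\le1/\kappa .$$

Consider a procedure making at most $q$ queries, all with tolerance at least $\tau_0$. In model $v$, answer $\mathbb E_0\chi$ unless $\chi$ detects $v$, and answer $\mathbb E_v\chi$ otherwise. These answers are valid.

Fix the random seed and consider the run with the reference answers. Append the query $y\mathbf 1_{\hat H}(x)$ for its output $\hat H$. All but $(q+1)/\kappa$ members of $V$ are undetected by these queries. For such a $v$, the procedure returns the same $\hat H$. Either $\hat H\notin\mathcal H$, or (6) gives
$$R_v(\hat H)\ge R_0(\hat H)-\tau_0/a>(\rho-\gamma)\mathrm{OPT}_v+\varepsilon .$$
Averaging over the seed and over $v$, success with probability $2/3$ requires $q+1\ge\frac23\kappa|V|$. Since $k\le d^{1/3}$, this gives $q\ge e^{c\sqrt d}$. ∎

## B Proofs of Proposition 1 and of the lemmas

### Proof of Proposition 1

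Constants depend only on $A$ and $p$. Put $\lambda_0=1/(4\pi eA^2)$. For every unit $u$,
$$\nu(|\langle u,x\rangle|>s)\le\min\big\{1,\,2e^{L-(s/A)^p}\big\}.$$
Integrating gives $\int\langle u,x\rangle^2d\nu\le CL^{2/p}$. So the ball of radius $R_0=C\sqrt d\,L^{1/p}$ has mass at least $7/8$.

Likewise, if $\nu(S)\ge1/2$, then $|\bar x_S|\le CL^{1/p}$. For $R_1=C'L^{1/p}$ with $C'$ large, the same tail bound then gives
$$\int\langle u,x-\bar x_S\rangle^2\,\mathbf 1\{|\langle u,x-\bar x_S\rangle|>R_1\}\,d\nu\le\lambda_0/100\quad\text{for all unit }u. \tag{7}$$

**Step 1: few directions are thin.** Let $\nu(S)\ge1/2$, and let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of $\Sigma_S$ below $\lambda_0$. Project $\nu(\cdot\mid S)$ onto their eigenspace. The image has density at most $2e^LA^k$ and covariance at most $2\,\mathrm{diag}(\lambda_i)$.

Its entropy is thus at least $-\log(2e^LA^k)$. It is also at most that of a Gaussian law with the same covariance. Hence
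$$-\log(2e^LA^k)\le\frac12\sum_{i\le k}\log(4\pi e\lambda_i),\qquad\text{which gives}\quad\sum_{i\le k}\log\frac{\lambda_0}{\lambda_i}\le4L .$$

Let $\psi(\lambda)=\int_\lambda^\infty(s^{-1}-\lambda_0^{-1})_+\,ds$, a convex function, and put $\Psi(S)=\operatorname{tr}\psi(\Sigma_S)$. For $\lambda\le\lambda_0$, both $\psi(\lambda)$ and $1-\lambda/\lambda_0$ are at most $\log(\lambda_0/\lambda)$. Therefore
$$0\le\Psi(S)\le4L,\qquad\int_SQ_S\,d\nu\le4L,\qquad\Sigma_S\succeq\lambda_*I,\quad\text{where }\lambda_*=\lambda_0e^{-4L}. \tag{8}$$

**Step 2: trimming removes little mass.** If $S'=S\setminus E$, then
$$\Sigma_S-\Sigma_{S'}\succeq\int_E(x-\bar x_S)(x-\bar x_S)^\top d\nu .$$
The map $\Sigma\mapsto\operatorname{tr}\psi(\Sigma)$ is convex, with gradient $-(\Sigma^{-1}-\lambda_0^{-1}I)_+$. Since $Q_S>32L$ on $E$,
$$\Psi(S')\ge\Psi(S)+\int_EQ_S\,d\nu\ge\Psi(S)+32L\,\nu(E).$$

If $\nu(S)\ge3/4$, then (8) gives $\nu(E)\le1/8$, so (8) also applies to $S'$. Summing the last display over all removals so far shows that their total mass is at most $1/8$. By induction, $\nu(S)\ge3/4$ throughout.

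On the initial ball, $Q_S\le4R_0^2/\lambda_*$. Take $\eta_0=\lambda_*/(1200R_0^2)$. Each removal has mass above $\eta_0$, so there are at most $1/\eta_0$ of them. At termination $\nu(E)\le3\eta_0$, and hence
$$\int_SQ_S\,\mathbf 1\{Q_S>32L+2\}\,d\nu\le1/100. \tag{9}$$

Inversion is $4\lambda_*^{-2}$-Lipschitz on $\{\Sigma\succeq\lambda_*I/2\}$, and the positive part is a contraction in Frobenius norm. So moment estimates of accuracy $1/\mathrm{poly}(d,e^L)$ provide $\hat Q$.

**Step 3: depth.** Take the final $S$ and a unit vector $u$. Put $W=\langle u,x-\bar x_S\rangle$ and $\sigma^2=u^\top\Sigma_Su$. All integrals below are over $S$.

Split $u=u_1+u_2$, where $u_1$ is the projection on the eigenspace of $\Sigma_S$ for eigenvalues at most $\lambda_0/2$. Split $W=W_1+W_2$ accordingly. By Cauchy–Schwarz, $W_1^2\le2\sigma^2Q_S$. Also $|u_2|^2\le2\sigma^2/\lambda_0$. Set
$$W''=W_1\mathbf 1\{Q_S>32L+2\}+W_2\mathbf 1\{|W_2|>R_1|u_2|\},\qquad W'=W-W''.$$
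By (7) and (9), $(\int W''^2d\nu)^{1/2}\le2\sqrt{0.02}\,\sigma\le0.3\,\sigma$. Moreover $|W'|\le\Gamma\sigma$, where
$$\Gamma=\sqrt{64L+4}+R_1\sqrt{2/\lambda_0}\le CL^{1/p}.$$

It follows that $\sigma^2=\int W^2d\nu\le\Gamma\sigma\int|W|\,d\nu+0.3\,\sigma^2$. Since $\int W\,d\nu=0$, we obtain $\int W_+\,d\nu\ge0.35\,\sigma/\Gamma$.

Let $q=\nu(S\cap\{W\ge\sigma/(10\Gamma)\})$. Then
$$\int W_+\,d\nu\le\frac\sigma{10\Gamma}+\Gamma\sigma q+0.3\,\sigma\sqrt q .$$
Thus $\Gamma^2q+0.3\,\Gamma\sqrt q\ge1/4$, which forces $q\ge1/(9\Gamma^2)$.

Estimate $\bar x_S$ within $\sqrt{\lambda_*}/(10\Gamma)$. Every closed halfspace that contains $\hat x$ and has inner normal $u$ then contains $\{W\ge\sigma/(10\Gamma)\}$. So $\hat x$ has depth at least $1/(9\Gamma^2)$. ∎

### Proof of Lemma 1

Take $g_\pm$ from (F2). Since $\int(g_+-g_-)\,d\mathcal N\le1$, we have $\|g_\pm\|_1\le2$. By (F1), $\|g_\pm\|_2\le2e^{2n}$. Expanding in Hermite polynomials gives $|\int g_\pm\,d\lambda-\alpha\int g_\pm\,d\mathcal N|\le2e^{2n}\Delta$. Therefore
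$$|\lambda([s,\infty))-\alpha\bar\Phi(s)|\le\frac\alpha{\sum_{j<n}h_j(s)^2}+2e^{2n}\Delta .$$

Suppose $s^2\le n$ and put $r=e^{-4/n}$. Then $r/(1+r)\ge1/2-1/n$ and $1-r\le4/n$. Using (F3) at $r$ and at $\sqrt r$,
$$\sum_{j<n}h_j(s)^2\ge\sum_{j\ge0}r^jh_j(s)^2-r^{n/2}\sum_{j\ge0}r^{j/2}h_j(s)^2\ge\frac{e^{s^2/2}}{\sqrt{1-r}}\Big(\frac{e^{-1}}{\sqrt2}-e^{-2}\Big)\ge\frac{\sqrt n\,e^{s^2/2}}{17}.$$
This proves the claim for $|s|\le\sqrt n$. For $|s|>\sqrt n$, use monotonicity in $s$, the bounds at $\pm\sqrt n$, and $\bar\Phi(\sqrt n)\le e^{-n/2}$. ∎

### Proof of Lemma 2

If $t\le0$, the event contains $\{Z\ge t,\ S\ge0\}$, which has probability $\bar\Phi(t)/2$.

For $t\ge0$, put $\lambda=\tan(\theta/2)\le1$, and let $G(t)$ be the probability in the lemma for $t'=0$. The part of the boundary that moves with $t$ has two pieces. They are the segment from $(0,t/\sin\theta)$ to $(t,\lambda t)$ and the ray $\{s=\lambda t,\ z\ge t\}$. Differentiating gives $-G'(t)=\varphi(t)J(t)$, where
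$$J(t)=\Phi(t\cot\theta)-\Phi(-\lambda t)+\lambda\varphi(\lambda t)M(t),\qquad M=\bar\Phi/\varphi .$$
Since $M'(t)=tM(t)-1$,
$$J'(t)=\cot\theta\;\varphi(t\cot\theta)+\lambda(1-\lambda^2)\,tM(t)\,\varphi(\lambda t)\ge0 .$$
So $G(t)/\bar\Phi(t)=\mathbb E[J(Z)\mid Z\ge t]$ is nondecreasing. As $G(0)=1/4$, we obtain $G(t)\ge\bar\Phi(t)/2$.

Finally, put $t_0=\max(t',0)$. The conditional probability of the first two events given $Z$ is nondecreasing in $Z$. Its average over $\{Z\ge t_0\}$ is thus at least its average over $\{Z\ge0\}$, which equals $2G(t)\ge\bar\Phi(t)$. Multiplying by $\bar\Phi(t_0)=\min\{1/2,\bar\Phi(t')\}$ gives the result. ∎

## C Auxiliary results

**(F1) Hypercontractivity** (O'Donnell, 2014, Chapters 9 and 11). Under Gaussian measure, a polynomial $g$ of degree at most $k$ satisfies $\|g\|_q\le(q-1)^{k/2}\|g\|_2$ for $q\ge2$, and $\|g\|_2\le e^k\|g\|_1$.

**(F2) Markov–Stieltjes polynomials** (Freud, 1971, Section I.5). For $s\in\mathbb R$ and $n\ge1$, there are polynomials $g_\pm$ of degree at most $2n$ such that $g_-\le\mathbf 1_{[s,\infty)}\le g_+$ on $\mathbb R$ and
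$$\int(g_+-g_-)\,d\mathcal N\le\Big(\sum_{j=0}^{n-1}h_j(s)^2\Big)^{-1}.$$

**(F3) Mehler's formula on the diagonal.** For $0<r<1$ and $s\in\mathbb R$,
$$\sum_{j\ge0}r^jh_j(s)^2=(1-r^2)^{-1/2}\exp\Big(\frac{rs^2}{1+r}\Big).$$
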